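# Admissible Weights for Elliptic Systems and Homogenization in Lipschitz Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all exponents $1<p<\infty$ and all weights for which the weighted $W^{1,p}$ estimate holds for a given elliptic system in divergence form, with bounded measurable coefficients, in a given Lipschitz domain. The weight is not even assumed to be locally integrable. The estimate holds if and only if the logarithm of the weight is in BMO and the weight satisfies a Muckenhoupt condition formed with the Bergman functions of the system and its adjoint. We also show that, above a given scale, the estimate passes from an arbitrary system to any system close to it at that scale in the sense of $H$-convergence. For periodic VMO coefficients this yields a necessary and sufficient condition for uniform weighted estimates.

*MR (2020) Subject Classification*: 35B27; 35J57; 42B37.

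## 1. Introduction

Let $\Omega$ be a bounded Lipschitz domain in $\mathbb R^d$, $d\ge2$. We consider the Dirichlet problem
$$
\operatorname{div}(A\nabla u)=\operatorname{div}f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega, \tag{1.1}
$$
where $u$ takes values in $\mathbb R^m$. The coefficient tensor $A$ is real and measurable on $\mathbb R^d$, and for some $\mu\in(0,1)$,
$$
A(x)\xi\cdot\xi\ge\mu\max\{|\xi|^2,|A(x)\xi|^2\}\qquad\text{for a.e. }x\text{ and all }\xi\in\mathbb R^{m\times d}. \tag{1.2}
$$
Up to the value of $\mu$, this is the usual condition of boundedness and ellipticity. In this form it is preserved by adjoints, averages and homogenization. No symmetry is assumed.

By a *weight* we mean any measurable function $\omega$ with $0<\omega<\infty$ a.e. in $\Omega$. For $1<p<\infty$, we call $(p,\omega)$ *admissible for $A$*, with constant $N\ge1$, if the solution $u\in H^1_0(\Omega)$ of (1.1) satisfies
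$$
\int_\Omega|\nabla u|^p\omega\,dx\le N^p\int_\Omega|f|^p\omega\,dx\qquad\text{for every }f\in L^2(\Omega). \tag{1.3}
$$

For the classical singular integrals, the corresponding weights are exactly the Muckenhoupt $A_p$ weights [11, 16]. Every $A_p$ weight is admissible for (1.1) if the coefficients have small mean oscillation and the boundary is flat enough [1]. This fails for rough coefficients or general Lipschitz domains. There, most known results give sufficient conditions for a whole class of weights [4, 21, 26], or treat powers of a distance function [7, 19]. In the plane, weighted estimates for Beltrami equations can be studied by quasiconformal changes of variables [3, 10].

Shen [23] asked for a necessary and sufficient condition for one given weight, operator and domain. He found it when $p=2$ and $\omega\in A_1$. Here we answer the unrestricted question: *given $A$ and $\Omega$, which pairs $(p,\omega)$ are admissible?*

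Cubes are open, with sides parallel to the axes and side length $\ell(Q)$. Let $\mathcal Q$ be the family of cubes with center in $\overline\Omega$ and $\ell(Q)\le\operatorname{diam}\Omega$. For $Q\in\mathcal Q$ put
$$
\omega_Q=\exp\Big(\frac1{|Q\cap\Omega|}\int_{Q\cap\Omega}\log\omega\Big).
$$
A *solution for $A$ in $Q$* is a function $u\in H^1(Q)$ such that $u=0$ a.e. in $Q\setminus\Omega$ and $\operatorname{div}(A\nabla u)=0$ in $Q\cap\Omega$. The gradients of the solutions in $2Q$ form a closed subspace $\mathcal S(2Q)$ of $L^2(2Q,dx/|2Q|)$. Given an orthonormal basis $\{\nabla u_j\}$ of this space, define the *Bergman function*
$$
H_Q(x)=\Big(\sum_j|\nabla u_j(x)|^2\Big)^{1/2},\qquad x\in Q. \tag{1.4}
$$
It is independent of the basis and belongs to $L^2(Q)$; see Section 5. We write $H_Q^*$ for the Bergman function of the adjoint $A^*$. These functions do not depend on $p$ or $\omega$.

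Our main result is the following.

**Theorem 1.1.** *Let $\Omega$ be a bounded Lipschitz domain and let $A$ satisfy (1.2). Let $1<p<\infty$, let $\omega$ be a weight, and put $\sigma=\omega^{1-p'}$. The following are equivalent.*

1. *The pair $(p,\omega)$ is admissible for $A$.*

2. *$\log\omega\in\mathrm{BMO}(\Omega)$, and there is $C_1$ such that for all $Q\in\mathcal Q$,*
$$
\frac1{|Q|}\int_{Q\cap\Omega}H_Q^p\,\omega\le C_1\omega_Q,\qquad
\frac1{|Q|}\int_{Q\cap\Omega}(H_Q^*)^{p'}\sigma\le C_1\sigma_Q. \tag{1.5}
$$

3. *$\log\omega\in\mathrm{BMO}(\Omega)$, and there is $C_2$ such that for all $Q\in\mathcal Q$, all solutions $u$ for $A$ in $2Q$, and all solutions $v$ for $A^*$ in $2Q$,*
$$
\begin{aligned}
\frac1{|Q|}\int_{Q\cap\Omega}|\nabla u|^p\omega&\le C_2\,\omega_Q\Big(\frac1{|2Q|}\int_{2Q}|\nabla u|^2\Big)^{p/2},\\
\frac1{|Q|}\int_{Q\cap\Omega}|\nabla v|^{p'}\sigma&\le C_2\,\sigma_Q\Big(\frac1{|2Q|}\int_{2Q}|\nabla v|^2\Big)^{p'/2}.
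\end{aligned}\tag{1.6}
$$

*The constants in each statement, including the BMO norm, are bounded in terms of those in any other and of $d,m,\mu,p,\Omega$.*

If $A$ is constant and $2Q\subset\Omega$, then $1\le H_Q,H_Q^*\le C$. In this case (1.5) is the $A_p$ condition, written with geometric means as in [15]. If $p=2$ and $\omega\in A_1$, the second inequality in (1.6) holds automatically and the first is the condition of [23]. Theorem 1.1 also holds for $\Omega=\mathbb R^d$; see Remark 5.2. To obtain numerical ranges for a particular operator, one must still estimate its Bergman functions.

It follows that the admissible pairs of every elliptic system improve themselves, as $A_p$ weights do.

**Corollary 1.2.** *The points $(1/p,\ \frac1p\log\omega)$, with $(p,\omega)$ admissible for $A$, form an open convex subset of $(0,1)\times\mathrm{BMO}(\Omega)$.*

We next consider homogenization. Let $Y=(0,1)^d$. For $F\in L^2(Y)$, let $u_A\in H^1_0(Y)$ solve $-\operatorname{div}(A\nabla u_A)=F$. The distance
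$$
\mathbf d(A,B)=\sup_{\|F\|_{2}\le1}\Big\{\|u_A-u_B\|_{L^2(Y)}+\|A\nabla u_A-B\nabla u_B\|_{H^{-1}(Y)}\Big\}
$$
metrizes $H$-convergence in $Y$. For $h>0$ set
$$
\mathbf d_h(A,B)=\sup_{z\in\mathbb R^d}\mathbf d\big(A(z+h\,\cdot),B(z+h\,\cdot)\big).
$$

**Theorem 1.3.** *Let $A$ and $B$ satisfy (1.2), and let $(p,\omega)$ be admissible for $B$ with constant $N$. There is $\delta>0$, depending only on $d,m,\mu,p,N,\Omega$, with the following property. Suppose that for some $h>0$ we have $\mathbf d_h(A,B)\le\delta$, and that (1.6) holds for $A$ on the cubes $Q\in\mathcal Q$ with $\ell(Q)\le h$. Then $(p,\omega)$ is admissible for $A$, with a constant that depends only on $d,m,\mu,p,N,C_2,\Omega$, and not on $h$.*

The hypothesis on small cubes is necessary, by Theorem 1.1. The uniform $L^p$ estimates in [2, 5, 9, 23] come from comparison with a constant homogenized matrix. In Theorem 1.3 both $A$ and $B$ are merely measurable, and neither has any periodic or stochastic structure.

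For periodic $A$, let $\widehat A$ be the homogenized matrix. Let $\mathcal K(A)$ be the set of limits of averages of $A$ over cubes whose side lengths tend to zero. If $A$ is continuous, $\mathcal K(A)$ is its range.

**Theorem 1.4.** *Let $A\in\mathrm{VMO}(\mathbb R^d)$ be 1-periodic and satisfy (1.2). For any $1<p<\infty$ and any weight $\omega$, the following are equivalent.*

1. *$(p,\omega)$ is admissible for $A(z+x/\varepsilon)$, uniformly in $\varepsilon>0$ and $z\in\mathbb R^d$.*
2. *$(p,\omega)$ is admissible for $\widehat A$ and for each constant matrix in $\mathcal K(A)$.*

For $p=2$ and $\omega\in A_1$, the implication from 2 to 1 is essentially [23, Theorem 1.2].

**Remark 1.5.** Admissible weights need not be Muckenhoupt weights. Let $\Omega$ be the unit disk and $m=1$. Let $A$ have eigenvalue $1/\lambda$ in the radial direction and $\lambda$ in the angular direction. Solutions are harmonic functions of $x|x|^{\lambda-1}$, so $H_Q\approx(|x|/\ell(Q))^{\lambda-1}$ on small cubes centered at the origin. By Theorem 1.1, $(p,|x|^\alpha)$ is admissible exactly when $|(\alpha+2)/p-1|<\lambda$. For $\lambda>1$ this range contains weights that are not locally integrable. For $\lambda<1$ and $p=2$ it omits some $A_1$ weights.

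The proof in [23] uses weighted Sobolev and maximal inequalities, which are not available for such weights. We replace them by three arguments.

- The Hodge projection of the Laplacian is approximated, at an exponential rate, by polynomials in the solution operator of (1.1). This forces $\log\omega\in\mathrm{BMO}$.
- A local solution is written as a solution with controlled data plus a small local solution. Iteration gives (1.6).
- For the converse, a real-variable lemma is applied twice, with Lebesgue measure and a small exponent. The first application, to $A^*$, replaces the missing weak type $(1,1)$ estimate.

The real-variable lemma is a version of those of Caffarelli–Peral [9] and Shen [21, 23]. Its truncation at a given scale appears in [2, 23]. Applying Gehring's lemma to the weighted gradient is also an idea from [23]. The use of medians on separated cubes is familiar from lower bounds for commutators [20]. Finite-dimensional approximation of local solutions, and their gluing by partitions of unity, are used in multiscale numerical analysis [6].

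Section 2 contains the local estimates and the real-variable lemma. Sections 3 and 4 prove the necessity and sufficiency of Condition 3, and Section 5 completes the proof of Theorem 1.1. Theorems 1.3 and 1.4 are proved in Sections 6 and 7.

Constants $C,c$ may depend on $d,m,\mu,p,\Omega$ and on the constants in the hypotheses of the statement being proved. We write $Tf=T_Af=\nabla u$ for the solution of (1.1), and extend $f$ and $Tf$ by zero. Thus $\|T\|_{L^2\to L^2}\le\mu^{-1}$ and $T^*=T_{A^*}$. The Hardy–Littlewood maximal operator is denoted by $\mathcal M$, and
$$
\langle g\rangle_{t,Q}=\Big(\frac1{|Q|}\int_Q|g|^t\Big)^{1/t},\qquad 0<t<\infty.
$$

## 2. Local estimates and a real-variable lemma

Since $\Omega$ is a bounded Lipschitz domain, there is $c_0>0$ such that
$$
|Q\setminus\Omega|\ge c_0|Q|\ \text{ if the center of }Q\text{ is not in }\Omega,\qquad |Q\cap\Omega|\ge c_0|Q|\ \text{ if }Q\in\mathcal Q. \tag{2.1}
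$$
In particular, if $Q\not\subset\Omega$ and $K>1$, functions vanishing outside $\Omega$ satisfy the Sobolev–Poincaré inequality on $KQ$ with no constant subtracted.

A solution in $KQ$, $K>1$, satisfies Caccioppoli's inequality
$$
\langle\nabla u\rangle_{2,Q}\le C_K\,\ell(Q)^{-1}\langle u-k\rangle_{2,KQ}. \tag{2.2}
$$
Here $k=0$, or $k\in\mathbb R^m$ is arbitrary if $KQ\subset\Omega$. The usual consequence of (2.1) and (2.2) is that there is $\gamma>0$ such that every solution in $2Q$ satisfies
$$
\langle\nabla u\rangle_{2+\gamma,Q}\le C_t\langle\nabla u\rangle_{t,2Q}\qquad\text{for all }t>0. \tag{2.3}
$$
See [13, Chapter V], and [17] for small $t$.

The space $\mathrm{BMO}(\Omega)$ is defined by the mean oscillation over cubes contained in $\Omega$. For any fixed $K$, it suffices to use cubes with $KQ\subset\Omega$ [24]. Every function in $\mathrm{BMO}(\Omega)$ extends to $\mathrm{BMO}(\mathbb R^d)$ with comparable norm [18].

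We always write $w=\omega^{1/p}$, so that $\sigma=w^{-p'}$. When $\log\omega\in\mathrm{BMO}(\Omega)$, we fix an extension with $\log w\in\mathrm{BMO}(\mathbb R^d)$ and put
$$
w_Q=\exp\Big(\frac1{|Q|}\int_Q\log w\Big)
$$
for every cube. Then $w_Q^p\approx\omega_Q$ for $Q\in\mathcal Q$. Also $w_P\approx w_Q$ when $P$ and $Q$ intersect and have comparable size.

By the inequalities of Jensen and John–Nirenberg, there is $s\in(0,1/2)$, depending only on $d$ and the BMO norm, such that
$$
w_Q^{\pm1}\le\langle w^{\pm1}\rangle_{t,Q}\le Cw_Q^{\pm1}\qquad\text{for }0<t\le4s. \tag{2.4}
$$
Hölder's inequality now gives, for any $g$,
$$
\langle wg\rangle_{s,Q}\le Cw_Q\langle g\rangle_{2,Q}. \tag{2.5}
$$
For a solution in $2Q$ we have $\langle\nabla u\rangle_{s/2,2Q}\le\langle w\nabla u\rangle_{s,2Q}\langle w^{-1}\rangle_{s,2Q}$. Thus (2.3) yields
$$
w_Q\langle\nabla u\rangle_{2,Q}\le C\langle w\nabla u\rangle_{s,2Q}. \tag{2.6}
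$$
The same inequalities hold with $1/w$ in place of $w$.

We say that $(A,w)$ satisfies $(L_p)$ if $\log w\in\mathrm{BMO}$ and
$$
\langle w\nabla u\rangle_{p,Q}\le Cw_Q\langle\nabla u\rangle_{2,2Q} \tag{2.7}
$$
for every cube $Q\subset\mathbb R^d$ and every solution for $A$ in $2Q$.

**Remark 2.1.** Suppose that (2.7) holds, with $KQ$ in place of $2Q$, for cubes centered in $\overline\Omega$ of side at most $h$. Given $K'>1$ and $L\ge1$, it then holds with $K'Q$ for all cubes of side at most $Lh$, with a constant depending also on $K,K',L$. To see this, cover $Q\cap\Omega$ by boundedly many cubes of side $c\ell(Q)$ centered in $Q\cap\Omega$.

Moreover, a solution in a cube containing $\overline\Omega$ is zero. Hence Condition 3 of Theorem 1.1 says precisely that $(A,w)$ satisfies $(L_p)$ and $(A^*,1/w)$ satisfies $(L_{p'})$.

**Lemma 2.2.** *If $(A,w)$ satisfies $(L_p)$, then it satisfies $(L_q)$ for some $q>p$.*

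*Proof.* Let $u$ be a solution in $8Q$. By (2.7) and (2.6),
$$
\langle w\nabla u\rangle_{p,P}\le C\langle w\nabla u\rangle_{s,4P}\qquad\text{whenever }4P\subset8Q.
$$
Gehring's lemma [13, Chapter V] gives $q>p$ such that
$$
\langle w\nabla u\rangle_{q,Q}\le C\langle w\nabla u\rangle_{p,4Q}\le Cw_Q\langle\nabla u\rangle_{2,8Q}.
$$
Now use Remark 2.1. ∎

**Lemma 2.3.** *Let $0<s<p<q<\infty$, $K\ge3$ and $N_0\ge1$. There are $\eta\in(0,1)$ and $C$, depending only on these numbers and $d$, with the following property.*

*Let $Q_0$ be a cube and $0\le\ell_0\le\ell(Q_0)$. Let $\mathcal D$ be the family of dyadic subcubes of $Q_0$ with side at least $\ell_0$. Let $F\in L^s(KQ_0)$ and $G\in L^p(Q_0)$ be nonnegative. Suppose that for each $Q\in\mathcal D$ there are $F_Q,R_Q\ge0$ with $F\le F_Q+R_Q$ on $3Q$ and*
$$
\langle F_Q\rangle_{s,3Q}\le\eta\langle F\rangle_{s,KQ}+\inf_QG,\qquad
\langle R_Q\rangle_{q,3Q}\le N_0\Big(\langle F\rangle_{s,KQ}+\inf_QG\Big).
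$$
*Then $F^\sharp(x)=\sup\{\langle F\rangle_{s,KQ}:x\in Q\in\mathcal D\}$ satisfies*
$$
\langle F^\sharp\rangle_{p,Q_0}\le C\langle F\rangle_{s,KQ_0}+C\langle G\rangle_{p,Q_0}.
$$
*If $\ell_0=0$, then $F\le F^\sharp$ a.e. in $Q_0$.*

*Proof.* The last assertion is Lebesgue's differentiation theorem. Write $a(Q)=\langle F\rangle_{s,KQ}$ and $E(t)=\{F^\sharp>t\}$. For $t\ge t_0=a(Q_0)$, the set $E(t)$ is the disjoint union of the maximal cubes $P\in\mathcal D$ with $a(P)>t$. Fix one of them. Its parent $Q$ satisfies $a(Q)\le t$.

Let $\Lambda>K^{d/s}$. A point $x\in P\cap E(\Lambda t)$ lies in a dyadic cube $P'\subset P$ with $a(P')>\Lambda t$. Since $a(P')\le(\ell(Q)/\ell(P'))^{d/s}t$, we have $\ell(P')<\ell(Q)/K$. Hence $KP'\subset3Q$, and $\mathcal M(F^s1_{3Q})(x)>(\Lambda t)^s$.

If $\inf_QG\le\eta t$, the weak $(1,1)$ and strong $(q/s,q/s)$ bounds for $\mathcal M$ give
$$
|P\cap E(\Lambda t)|\le C\big\{(\eta/\Lambda)^s+(N_0/\Lambda)^q\big\}|P|.
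$$
Otherwise $G>\eta t$ on $P$. Choose first $\Lambda$, using $q>p$, and then $\eta$, so that the coefficient of $|P|$ is at most $\Lambda^{-p}/2$. Summing over $P$, we obtain
$$
|E(\Lambda t)|\le\tfrac12\Lambda^{-p}|E(t)|+|\{x\in Q_0:G(x)>\eta t\}|\qquad\text{for }t\ge t_0.
$$
Multiply by $t^{p-1}$ and integrate over $(t_0,\tau)$. Absorbing the first term on the right and letting $\tau\to\infty$ completes the proof. ∎

## 3. Necessity of the local conditions

In this section $(p,\omega)$ is admissible for $A$; that is, $\|wTf\|_p\le N\|wf\|_p$ for all $f\in L^2(\Omega)$.

**Lemma 3.1.** *We have $\|\log\omega\|_{\mathrm{BMO}(\Omega)}\le C$.*

*Proof.* Let $\Pi$ be the orthogonal projection of $L^2(\Omega;\mathbb R^{m\times d})$ onto $\mathcal G=\nabla H^1_0(\Omega)$. Then $T=\Pi T=T\Pi$. For $\xi\in\mathcal G$ and $z=T\xi$ we have
$$
(z,\xi)=(Az,z)\ge\mu\|z\|_2^2,\qquad \|\xi\|_2^2=(Az,\xi)\le\mu^{-1}\|z\|_2\|\xi\|_2.
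$$
It follows that
$$
\|\xi-\mu T\xi\|_2^2\le\|\xi\|_2^2-\mu^2\|z\|_2^2\le\rho^2\|\xi\|_2^2,\qquad\rho=(1-\mu^4)^{1/2}<1.
$$
Since $(I-\mu T)^k=I-\Pi+(I-\mu T)^k\Pi$, the operator $(I-\mu T)^k$ differs from $I-\Pi$ by at most $\rho^k$ in the $L^2$ operator norm. Iterating the weighted estimate, we see that for $f,g\in L^2$ with disjoint supports and every integer $k\ge0$,
$$
|(\Pi f,g)|\le\rho^k\|f\|_2\|g\|_2+(1+N)^k\|wf\|_p\|w^{-1}g\|_{p'}. \tag{3.1}
$$

We next bound $\Pi$ from below. Let $KQ\subset\Omega$, where $K$ is a large dimensional constant, and let $Q'=Q+3\ell(Q)e_1$. Let $e\in\mathbb R^{m\times d}$ have first entry $1$ and all other entries $0$. Denote by $\Pi_0$ the projection onto gradients in $\mathbb R^d$. For $E\subset Q'$ with $|E|\ge|Q|/2$ and $x\in Q$,
$$
\Pi_0(e1_E)(x)\cdot e=c_d\int_E\frac{|x-y|^2-d(x_1-y_1)^2}{|x-y|^{d+2}}\,dy\le-c,
$$
where $c_d>0$, and $c>0$ depends only on $d$.

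The difference $\Pi(e1_E)-\Pi_0(e1_E)$ is harmonic in $\Omega$ and has $L^2(\Omega)$ norm at most $2|Q|^{1/2}$. It is therefore bounded by $CK^{-d/2}$ on $Q$. Fix $K$ so that this is at most $c/2$. As $\Pi$ is self-adjoint, every measurable $S\subset Q$ satisfies
$$
|(\Pi(e1_E),e1_S)|=|(\Pi(e1_S),e1_E)|\ge\tfrac c2|S|. \tag{3.2}
$$

Let $\lambda$ be a median of $w$ on $Q'$ and let $M\ge1$. We use (3.1) and (3.2) in two ways:

- with $E=Q'\cap\{w\le\lambda\}$, $S=Q\cap\{w>M\lambda\}$, $f=e1_E$ and $g=e1_S$;
- with $E=Q'\cap\{w\ge\lambda\}$, $S=Q\cap\{w<\lambda/M\}$, $f=e1_S$ and $g=e1_E$.

In both cases $\|wf\|_p\|w^{-1}g\|_{p'}\le|Q|/M$. Hence
$$
|\{x\in Q:|\log w-\log\lambda|>\log M\}|\le C\big\{\rho^k+(1+N)^kM^{-1}\big\}|Q|.
$$
Take $k=\lfloor\log M/(2\log(1+N))\rfloor$. The right side is then at most $CM^{-\beta}|Q|$ for some $\beta>0$. Thus $\log w$ has bounded mean oscillation on all cubes with $KQ\subset\Omega$, which proves the lemma. ∎

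The next lemma does not involve the weight. Put $r=2d/(d-1)>2$.

**Lemma 3.2.** *There is $K\ge4$, depending only on $\Omega$, with the following property. For every solution $u$ in $KQ$ there is $f$, vanishing outside $(KQ\setminus2Q)\cap\Omega$, such that*
$$
Tf=\nabla u\ \text{ in }2Q,\qquad\langle f\rangle_{r,KQ}\le C\langle\nabla u\rangle_{2,KQ}.
$$

*Proof.* Let $D=KQ\setminus\overline{2Q}$. By (2.1), we can choose $K$ so that $|D\setminus\Omega|\ge|Q|$ whenever $3Q\not\subset\Omega$. Let $\varphi\in C_0^\infty(3Q)$ equal $1$ on $2Q$, with $|\nabla\varphi|\le C/\ell(Q)$. Let $k$ be the average of $u$ over $3Q$ if $3Q\subset\Omega$, and let $k=0$ otherwise.

Then $\varphi(u-k)\in H^1_0(\Omega)$. With $F=(A\nabla u)\nabla\varphi$, we have for $\psi\in H^1_0(\Omega)$,
$$
\int A\nabla(\varphi(u-k))\cdot\nabla\psi=\int A\big((u-k)\otimes\nabla\varphi\big)\cdot\nabla\psi-\int F\cdot\psi. \tag{3.3}
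$$

If $3Q\subset\Omega$, the equation gives $\int_DF=0$. Otherwise we change $F$ on $D\setminus\Omega$ to a constant, chosen so that $\int_DF=0$. This does not affect (3.3), and it increases $\|F\|_2$ by at most a constant factor.

Since $D$ is a connected Lipschitz domain of fixed shape, Bogovskiĭ's theorem [12, Theorem III.3.1] gives $g\in H^1_0(D)$ with $\operatorname{div}g=F$ and $\|\nabla g\|_2\le C\|F\|_2$. Put
$$
f=\big\{A((u-k)\otimes\nabla\varphi)+g\big\}1_\Omega.
$$
By (3.3), $Tf=\nabla(\varphi(u-k))$. The bound for $f$ follows from the Sobolev–Poincaré inequality, applied to $u-k$ and to $g$. ∎

**Lemma 3.3.** *The pair $(A,w)$ satisfies $(L_p)$.*

*Proof.* By Lemma 3.1 we may use (2.4) and (2.5). Since $w\nabla u$ is not yet known to be in $L^p$, we first discretize. For a cube $Q$ and $j\ge0$, let $\Phi_j^Q(g)$ be the function equal to $\langle wg\rangle_{s,P}$ on each dyadic subcube $P\subset Q$ of side $2^{-j}\ell(Q)$.

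With $K$ as in Lemma 3.2, let $\Theta_j$ be the least constant such that
$$
\langle\Phi_j^Q(\nabla u)\rangle_{p,Q}\le\Theta_j\,w_Q\langle\nabla u\rangle_{2,KQ}
$$
for all cubes $Q$ and all solutions in $KQ$. By (2.5), $\Theta_j\le C_j<\infty$ for each $j$.

Normalize $\langle\nabla u\rangle_{2,KQ}=1$ and take $f$ from Lemma 3.2. For $M\ge1$, write $f=f_1+f_2$, where
$$
f_1=f\,1_{\{|f|\le M,\ w\le Mw_Q\}}.
$$
Hölder's inequality and admissibility give
$$
\langle\Phi_j^Q(Tf_1)\rangle_{p,Q}\le\langle wTf_1\rangle_{p,Q}\le CM^2w_Q. \tag{3.4}
$$

By Chebyshev's inequality and (2.4), $f_2$ vanishes outside a set of measure at most $CM^{-s}|Q|$. Since $r>2$, it follows that $\|f_2\|_2\le CM^{-\beta}|Q|^{1/2}$, where $\beta=s(1/2-1/r)$. Also $f_2=0$ in $2Q$. Therefore $Tf_2=\nabla u_2$, where $u_2$ is a solution in $2Q$ with
$$
\langle\nabla u_2\rangle_{2,2Q}\le CM^{-\beta}.
$$

Fix $j_0$ with $2^{j_0}\ge K$. Each dyadic subcube $P\subset Q$ of side $2^{-j_0}\ell(Q)$ satisfies $KP\subset2Q$. For $j\ge j_0$, apply the definition of $\Theta_{j-j_0}$ to $u_2$ on each of these cubes. This gives
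$$
\langle\Phi_j^Q(Tf_2)\rangle_{p,Q}\le CM^{-\beta}\Theta_{j-j_0}w_Q. \tag{3.5}
$$
Since $\Phi_j^Q(g_1+g_2)\le2^{1/s}(\Phi_j^Q(g_1)+\Phi_j^Q(g_2))$, we obtain from (3.4) and (3.5) that
$$
\Theta_j\le CM^2+CM^{-\beta}\Theta_{j-j_0},
$$
with $C$ independent of $j$ and $M$. Choose $M$ so that $CM^{-\beta}\le1/2$. Then $\sup_j\Theta_j\le C$.

Finally, $\Phi_j^Q(\nabla u)\to w|\nabla u|$ a.e. as $j\to\infty$. Fatou's lemma and Remark 2.1 give (2.7). ∎

## 4. Sufficiency of the local conditions

**Lemma 4.1.** *Suppose that $(A,w)$ satisfies $(L_p)$. Let $f\in L^2(\Omega)$, let $Q_0$ be a cube, and let $G\in L^p(Q_0)$ satisfy*
$$
\langle wT(f1_{12Q})\rangle_{s,12Q}\le\inf_QG\qquad\text{for every dyadic }Q\subset Q_0. \tag{4.1}
$$
*Then*
$$
\langle wTf\rangle_{p,Q_0}\le C\langle wTf\rangle_{s,12Q_0}+C\langle G\rangle_{p,Q_0}.
$$

*Proof.* Put $F=w|Tf|$, $F_Q=w|T(f1_{12Q})|$ and $R_Q=w|T(f-f1_{12Q})|$. The function $T(f-f1_{12Q})$ is the gradient of a solution in $12Q$. By Lemma 2.2 and (2.6), there is $q>p$ such that
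$$
\langle R_Q\rangle_{q,3Q}\le C\langle R_Q\rangle_{s,12Q}\le C\langle F\rangle_{s,12Q}+C\inf_QG.
$$
Apply Lemma 2.3 with $K=12$, $\ell_0=0$ and a multiple of $G$. ∎

To verify (4.1) we use the adjoint condition. As $1/w$ need not be in $L^{p'}$, the dual test functions must be made small where the geometric means of $w$ are small.

**Lemma 4.2.** *Suppose that $(A^*,1/w)$ satisfies $(L_{p'})$. There is $p_0\in(1,p)$ such that*
$$
\langle wTf\rangle_{s,Q}\le C\langle wf\rangle_{p_0,Q}
$$
*for every cube $Q$ and every $f\in L^2(\Omega)$ vanishing outside $Q$.*

*Proof.* By Lemma 2.2, $(A^*,1/w)$ satisfies $(L_{p_0'})$ for some $p_0\in(1,p)$. For $x\in Q$ define
$$
\theta(x)=\inf\big\{w_P/w_Q:\ P\text{ is a cube},\ x\in P,\ \ell(P)\le12\ell(Q)\big\}.
$$
Then $\theta\le1$. By Jensen's inequality, $\theta^{-1}\le w_Q\{\mathcal M(w^{-s}1_{25Q})\}^{1/s}$. The $L^4$ bound for $\mathcal M$ and (2.4) therefore give
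$$
\langle\theta^{-1}\rangle_{4s,Q}\le C. \tag{4.2}
$$

Let $g$ vanish outside $Q\cap\Omega$ and satisfy $|g|\le\theta$. If $P\subset Q$ is dyadic, then $|g|\le w_{12P}/w_Q$ on $12P$. By (2.5) for $1/w$ and the energy estimate,
$$
\langle w^{-1}T^*(g1_{12P})\rangle_{s,12P}\le Cw_{12P}^{-1}\langle g\rangle_{2,12P}\le Cw_Q^{-1}.
$$
The case $P=Q$ also bounds $\langle w^{-1}T^*g\rangle_{s,12Q}$. Apply Lemma 4.1 to $A^*$, $1/w$ and $p_0'$, with the constant function $G=Cw_Q^{-1}$. We obtain
$$
\langle w^{-1}T^*g\rangle_{p_0',Q}\le Cw_Q^{-1}.
$$

Choose $g=\theta\,Tf/|Tf|$ on $Q\cap\{Tf\ne0\}$ and $g=0$ elsewhere. Then
$$
\langle\theta Tf\rangle_{1,Q}=\frac1{|Q|}\int_Qf\cdot T^*g\le Cw_Q^{-1}\langle wf\rangle_{p_0,Q}.
$$
Finally, Hölder's inequality gives
$$
\langle wTf\rangle_{s,Q}\le\langle w\rangle_{4s,Q}\,\langle\theta^{-1}\rangle_{4s,Q}\,\langle\theta Tf\rangle_{2s,Q}.
$$
Since $2s<1$, the lemma follows from (2.4) and (4.2). ∎

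**Lemma 4.3.** *Condition 3 of Theorem 1.1 implies Condition 1.*

*Proof.* Let $f\in L^2(\Omega)$ with $wf\in L^p(\Omega)$, and let $Q_0$ be a cube containing $\Omega$. By Lemma 4.2, (4.1) holds with
$$
G=C\{\mathcal M(|wf|^{p_0})\}^{1/p_0}.
$$
The same lemma gives $\langle wTf\rangle_{s,12Q_0}\le C\langle wf\rangle_{p,Q_0}$. Since $p_0<p$, we have $\|G\|_p\le C\|wf\|_p$. Lemma 4.1 now yields $\|wTf\|_p\le C\|wf\|_p$. ∎

## 5. Bergman functions and the proof of Theorem 1.1

For measurable $E\subset Q$, the quantity $\int_EH_Q^2$ is the squared Hilbert–Schmidt norm of the restriction map $\mathcal S(2Q)\to L^2(E)$. Hence $H_Q$ is independent of the basis, up to a null set. Expanding in a basis and using the Cauchy inequality, we see that every solution in $2Q$ satisfies
$$
|\nabla u|\le H_Q\,\langle\nabla u\rangle_{2,2Q}\qquad\text{a.e. in }Q. \tag{5.1}
$$

**Lemma 5.1.** *The space $\mathcal S(2Q)$ has an orthonormal basis such that*
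$$
\sum_j\langle\nabla u_j\rangle_{2,\frac32Q}\le C.
$$
*In particular, $\langle H_Q\rangle_{2,Q}\le C$.*

*Proof.* Take concentric cubes $2Q=Q_0\supset Q_1\supset\dots\supset Q_{d+1}=\frac32Q$ with equally spaced side lengths. For an integer $n\ge1$, divide each of $Q_0,\dots,Q_d$ into $n^d$ congruent cubes.

Consider the solutions in $2Q$ with mean zero on all these cubes. Their gradients form a subspace of $\mathcal S(2Q)$ of codimension at most $(d+1)mn^d$. For such a solution, (2.2) and Poincaré's inequality give
$$
\|\nabla u\|_{L^2(Q_{i+1})}\le C\ell(Q)^{-1}\|u\|_{L^2(Q_i)}\le Cn^{-1}\|\nabla u\|_{L^2(Q_i)},\qquad0\le i\le d.
$$
Thus, with normalized measures, the restriction map $J:\mathcal S(2Q)\to L^2(\frac32Q)$ has norm at most $Cn^{-d-1}$ on this subspace.

It follows that $J$ is compact. By the min-max principle, its $j$th singular value is at most $Cj^{-1-1/d}$. An orthonormal basis of eigenvectors of $J^*J$ has the required property. ∎

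**Proof of Theorem 1.1.** Assume Condition 1. By duality, $(p',\sigma)$ is admissible for $A^*$ with the same constant. To check this, test against bounded functions supported where $w$ and $1/w$ are bounded. Lemmas 3.1 and 3.3, applied to $A$ and $A^*$, give Condition 3. The converse is Lemma 4.3.

Condition 2 implies Condition 3 by (5.1). Suppose that Condition 3 holds, and use the basis of Lemma 5.1. By Remark 2.1 we may replace $2Q$ by $\frac32Q$ in (2.7). Since $H_Q\le\sum_j|\nabla u_j|$,
$$
\langle wH_Q\rangle_{p,Q}\le\sum_j\langle w\nabla u_j\rangle_{p,Q}\le Cw_Q\sum_j\langle\nabla u_j\rangle_{2,\frac32Q}\le Cw_Q.
$$
The same argument applies to $H_Q^*$, and (1.5) follows. ∎

**Proof of Corollary 1.2.** Let $(p,w^p)$ be admissible. By Theorem 1.1 and Lemma 2.2, $(A,w)$ satisfies $(L_q)$ for some $q>p$, and $(A^*,1/w)$ satisfies $(L_r)$ for some $r>p'$.

Given $t<\infty$, the John–Nirenberg inequality shows that
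$$
\langle e^{\pm b}\rangle_{t,Q}\le C\exp\Big(\pm\frac1{|Q|}\int_Qb\Big)
$$
if $\|b\|_{\mathrm{BMO}}$ is small enough. By Hölder's inequality, Condition 3 therefore holds for $(p_1,(we^b)^{p_1})$ whenever $p_1$ is close to $p$ and $b$ is small in BMO. This proves openness.

Convexity also follows from Hölder's inequality in (2.7), because $\log w_Q$ is linear in $\log w$. ∎

**Remark 5.2.** Theorem 1.1 holds for $\Omega=\mathbb R^d$, with solutions of (1.1) satisfying $\nabla u\in L^2(\mathbb R^d)$ and with $\mathcal Q$ the family of all cubes. In Lemma 4.3, first take $f$ with compact support in $Q_0$ and let $Q_0$ increase to $\mathbb R^d$. Then pass to general $f$ by truncation and Fatou's lemma. The other proofs use only their interior cases.

## 6. Large-scale estimates and the proof of Theorem 1.3

We use three standard facts about $H$-convergence [25, Chapters 6 and 10], whose proofs are the same for systems.

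- The class (1.2) is sequentially compact.
- If $A_k$ $H$-converges to $A$, then $A_k^*$ $H$-converges to $A^*$.
- Suppose that $A_k$ $H$-converges to $A$, that $\operatorname{div}(A_k\nabla u_k)=0$ in an open subset $V$, and that $u_k\rightharpoonup u$ in $H^1(V)$. Then $A_k\nabla u_k\rightharpoonup A\nabla u$ in $L^2(V)$.

Below, $H^{-1}(P)$ is the dual of $H^1_0(P)$ with the norm $\|\nabla\psi\|_2$.

**Lemma 6.1.** *For each $\eta\in(0,1)$ there is $\delta>0$, depending only on $\eta,d,m,\mu,\Omega$, with the following property. Suppose that $\mathbf d_h(A,B)\le\delta$. Let $u$ be a solution for $A$ in a cube $P$ of side $h$, and let $v\in u+H^1_0(P\cap\Omega)$ solve $\operatorname{div}(B\nabla v)=0$ in $P\cap\Omega$. Then*
$$
\|u-v\|_{L^2(P)}+\|A\nabla u-B\nabla v\|_{H^{-1}(P)}\le\eta h\|\nabla u\|_{L^2(P)}. \tag{6.1}
$$
*The same holds with $A^*,B^*$ in place of $A,B$.*

*Proof.* Suppose not, and rescale $P$ to $Y$. We obtain $A_k,B_k$ with $\mathbf d(A_k,B_k)\to0$, and sets $U_k=Y\cap\Omega_k$, where $\Omega_k$ is a translate of a dilate of $\Omega$. We also obtain $u_k,v_k$ that violate (6.1), with $\|\nabla u_k\|_{L^2(Y)}=1$.

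Put $z_k=u_k-v_k$ and $\rho_k=\operatorname{dist}(\cdot,\mathbb R^d\setminus U_k)$. The functions $z_k$ are bounded in $H^1_0(Y)$. By (2.1), Hardy's inequality [14] holds in $U_k$ with a uniform constant. Together with the Lipschitz property of $\partial\Omega$, this gives
$$
\|z_k\|_{L^2(\{\rho_k<t\})}\le Ct,\qquad|U_k\cap\{\rho_k<t\}|\le Ct. \tag{6.2}
$$

Pass to a subsequence along which:

- $A_k$ and $B_k$ $H$-converge, necessarily to the same limit $A_\infty$;
- $\rho_k\to\rho$ uniformly;
- $z_k\rightharpoonup z$ in $H^1_0(Y)$;
- $u_k$ converges weakly in $H^1(Y)$ modulo constants.

Let $U=\{\rho>0\}$. Each compact subset of $U$ lies in $U_k$ for large $k$. Hence
$$
A_k\nabla u_k-B_k\nabla v_k\rightharpoonup A_\infty\nabla z\quad\text{locally in }U,
$$
and $\operatorname{div}(A_\infty\nabla z)=0$ in $U$.

By (6.2), $\|z\|_{L^2(\{\rho<t\})}\le Ct$. Thus $z=0$ a.e. outside $U$, and the functions $z\min\{1,(\rho/t-1)_+\}$ are bounded in $H^1$ as $t\to0$. They have compact support in $U$, so $z\in H^1_0(U)$. It follows that $z=0$.

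The flux differences are bounded in $L^2$ and vanish outside $U_k$. By the second estimate in (6.2), they converge weakly to zero in all of $L^2(Y)$. Rellich's theorem now shows that both terms on the left of (6.1) tend to zero, a contradiction.

The proof for the adjoints is the same, since $A_k^*$ and $B_k^*$ have the common limit $A_\infty^*$. ∎

The gradients of $u$ and $v$ in Lemma 6.1 need not be close. The next lemma compares only their sizes at scale $h$. It does so on cubes of any larger size, with an error that does not accumulate.

**Lemma 6.2.** *Let $\eta,\delta,A,B,h$ be as in Lemma 6.1. Let $u$ be a solution for $A$ in $9Q$, where $\ell(Q)\ge8h$. There are a solution $v$ for $B$ in $8Q$ and a function $g\ge0$ such that*
$$
\langle\nabla v\rangle_{2,8Q}\le C\langle\nabla u\rangle_{2,9Q},\qquad\langle g\rangle_{2,8Q}\le C\eta\langle\nabla u\rangle_{2,9Q}, \tag{6.3}
$$
*and, for every cube $P$ with $h\le\ell(P)\le2h$ and $4P\subset8Q$,*
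$$
\langle\nabla u\rangle_{2,P}\le C\langle\nabla v\rangle_{2,3P}+C\langle g\rangle_{2,4P}. \tag{6.4}
$$
*The constant $C$ depends only on $d,m,\mu,\Omega$.*

*Proof.* Choose cubes $P_j\subset9Q$ of side $h$ with bounded overlap. Choose $\varphi_j\in C_0^\infty(P_j)$ such that $\sum_j\varphi_j=1$ on $8Q$ and $|\nabla^i\varphi_j|\le Ch^{-i}$ for $i=0,1,2$. Let $v_j$ be the function in Lemma 6.1 for $P_j$, and put
$$
\widetilde u=u+\sum_j\varphi_j(v_j-u).
$$
On $8Q$ we have
$$
\nabla\widetilde u=\sum_j\varphi_j\nabla v_j+\sum_j(v_j-u)\otimes\nabla\varphi_j.
$$
Thus $\|\nabla\widetilde u\|_{L^2(8Q)}\le C\|\nabla u\|_{L^2(9Q)}$.

Let $\psi\in H^1_0(8Q\cap\Omega)$, extended by zero. Let $k_j$ be its average over $P_j$ if $P_j\subset\Omega$, and let $k_j=0$ otherwise. Test the equation for $v_j$ with $\varphi_j\psi$, and use $\sum_j\nabla\varphi_j=0$ on $8Q$. We find that
$$
\begin{aligned}
\int B\nabla\widetilde u\cdot\nabla\psi
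={}&\sum_j\int B\big((v_j-u)\otimes\nabla\varphi_j\big)\cdot\nabla\psi\\
&+\sum_j\int(A\nabla u-B\nabla v_j)\cdot\big((\psi-k_j)\otimes\nabla\varphi_j\big).
\end{aligned}
$$
The constants $k_j$ may be inserted because both fluxes are divergence free in $P_j$ when $P_j\subset\Omega$.

By Poincaré's inequality,
$$
\big\|\nabla\big((\psi-k_j)\otimes\nabla\varphi_j\big)\big\|_2\le Ch^{-1}\|\nabla\psi\|_{L^2(2P_j)}.
$$
Hence (6.1) and the bounded overlap give
$$
\Big|\int B\nabla\widetilde u\cdot\nabla\psi\Big|\le C\eta\|\nabla u\|_{L^2(9Q)}\|\nabla\psi\|_2.
$$
Let $v\in\widetilde u+H^1_0(8Q\cap\Omega)$ solve $\operatorname{div}(B\nabla v)=0$ in $8Q\cap\Omega$. Taking $\psi=\widetilde u-v$, we obtain (6.3) with
$$
g=|\nabla(\widetilde u-v)|+\eta|\nabla u|.
$$

To prove (6.4), use (2.2) on $2P$. Take $k$ to be the average of $\widetilde u$ over $2P$ if $2P\subset\Omega$, and $k=0$ otherwise. Poincaré's inequality and (6.1) yield
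$$
\begin{aligned}
\langle\nabla u\rangle_{2,P}&\le Ch^{-1}\langle u-\widetilde u\rangle_{2,2P}+C\langle\nabla\widetilde u\rangle_{2,3P}\\
&\le C\eta\langle\nabla u\rangle_{2,4P}+C\langle\nabla\widetilde u\rangle_{2,3P}.
\end{aligned}
$$
This implies (6.4). ∎

**Proof of Theorem 1.3.** By Theorem 1.1 and Lemma 2.2, $\log w\in\mathrm{BMO}$ and $(B,w)$ satisfies $(L_q)$ for some $q>p$. The constants here depend only on $d,m,\mu,p,N,\Omega$. We show that $(A,w)$ satisfies $(L_p)$ uniformly in $h$.

By hypothesis and Remark 2.1, (2.7) holds for $A$ on cubes of side at most $16h$. Let $\ell(Q_0)\ge16h$, and let $u$ be a solution for $A$ in $19Q_0$. Subdivide $Q_0$ dyadically into cubes of side $h'\in[h,2h)$, and extend this grid to $19Q_0$. Define
$$
F=\langle w\nabla u\rangle_{s,P}\quad\text{on each grid cube }P.
$$
We apply Lemma 2.3 with $K=19$, $G=0$ and $\ell_0=8h'$. For $Q\in\mathcal D$, the cube $19Q$ is a union of grid cubes. Hence (2.6) gives
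$$
w_Q\langle\nabla u\rangle_{2,9Q}\le C\langle w\nabla u\rangle_{s,19Q}=C\langle F\rangle_{s,19Q}. \tag{6.5}
$$

Take $v$ and $g$ from Lemma 6.2. Every grid cube $P\subset3Q$ satisfies $6P\subset4Q$. Using (2.5), (6.4), and then (2.6) for $v$, we obtain on $P$
$$
F\le Cw_P\langle g\rangle_{2,4P}+C\langle w\nabla v\rangle_{q,6P}=:F_Q+R_Q.
$$
Since $w_P\le\langle w\rangle_{2s,P}$, Hölder's inequality, (6.3) and (6.5) give
$$
\langle F_Q\rangle_{s,3Q}\le C\langle w\rangle_{2s,3Q}\langle g\rangle_{2,4Q}\le C\eta\langle F\rangle_{s,19Q}.
$$
By $(L_q)$ for $B$,
$$
\langle R_Q\rangle_{q,3Q}\le C\langle w\nabla v\rangle_{q,4Q}\le Cw_Q\langle\nabla v\rangle_{2,8Q}\le C\langle F\rangle_{s,19Q}.
$$
These constants are independent of $\eta$, $h$ and $C_2$. We may therefore fix $\eta$, and hence $\delta$, so that Lemma 2.3 applies. Together with (2.5), it gives
$$
\langle F^\sharp\rangle_{p,Q_0}\le Cw_{Q_0}\langle\nabla u\rangle_{2,19Q_0}. \tag{6.6}
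$$

On each dyadic cube $Q\subset Q_0$ of side $8h'<16h$, the small-scale hypothesis and (6.5) give
$$
\langle w\nabla u\rangle_{p,Q}\le Cw_Q\langle\nabla u\rangle_{2,2Q}\le C\inf_QF^\sharp.
$$
Sum the $p$th powers over these cubes and use (6.6). By Remark 2.1, $(A,w)$ satisfies $(L_p)$.

The same argument shows that $(A^*,1/w)$ satisfies $(L_{p'})$. Theorem 1.1 completes the proof. ∎

## 7. Small-scale estimates and the proof of Theorem 1.4

Write $A^{\varepsilon,z}(x)=A(z+x/\varepsilon)$. By the periodic homogenization theorem (see [8, 22]), $A^{\varepsilon_k,z_k}$ $H$-converges to $\widehat A$ whenever $\varepsilon_k\to0$. Since the shifts may be reduced modulo $\mathbb Z^d$, this holds for any choice of $z_k$. Consequently,
$$
\sup_{\varepsilon,z}\,\mathbf d_{L\varepsilon}(A^{\varepsilon,z},\widehat A)\to0\qquad\text{as }L\to\infty. \tag{7.1}
$$

**Lemma 7.1.** *Let $A\in\mathrm{VMO}(\mathbb R^d)$ satisfy (1.2), and let $(p,\omega)$ be admissible for every matrix in $\mathcal K(A)$. There is $\theta>0$ such that (1.6) holds for $A^{\varepsilon,z}$ on cubes of side at most $\theta\varepsilon$, uniformly in $\varepsilon$ and $z$.*

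*Proof.* Suppose that $(p,\omega)$ is admissible for $B$ with constant $N$, and that $\|B'-B\|_\infty\le\min\{\mu/2,1/(2N)\}$. The series
$$
T_{B'}=\sum_{k\ge0}\big(T_B(B-B')\big)^kT_B
$$
converges in $L^2$. It shows that $(p,\omega)$ is admissible for $B'$ with constant $2N$.

The set $\mathcal K(A)$ is compact. Any neighborhood of it contains the averages of $A$ over all sufficiently small cubes. Hence these averages $\overline A$ are admissible with a common constant. By Theorem 1.1 and Lemma 2.2, the pairs $(\overline A,w)$ satisfy $(L_q)$ with a common exponent $q>p$ and a common constant.

Let $\ell(Q_0)\le\theta\varepsilon$, and let $u$ be a solution for $A^{\varepsilon,z}$ in $24Q_0$. For a dyadic cube $Q\subset Q_0$, let $\overline A$ be the average of $A^{\varepsilon,z}$ over $6Q$. Let $v\in u+H^1_0(6Q\cap\Omega)$ solve $\operatorname{div}(\overline A\nabla v)=0$ in $6Q\cap\Omega$. The energy estimate, Hölder's inequality and (2.3) give
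$$
\langle\nabla(u-v)\rangle_{2,6Q}\le C\langle(A^{\varepsilon,z}-\overline A)\nabla u\rangle_{2,6Q}\le\kappa(\theta)\langle\nabla u\rangle_{2,12Q}.
$$
Here $\kappa(\theta)\to0$ as $\theta\to0$, because $A$ is bounded and in VMO.

Put $F=w|\nabla u|$, $F_Q=w|\nabla(u-v)|$ and $R_Q=w|\nabla v|$. For small $\theta$, (2.5), (2.6) and $(L_q)$ yield
$$
\langle F_Q\rangle_{s,3Q}\le C\kappa(\theta)\langle F\rangle_{s,24Q},\qquad\langle R_Q\rangle_{q,3Q}\le C\langle F\rangle_{s,24Q}.
$$
Fix $\theta$ so small that Lemma 2.3 applies with $\ell_0=0$ and $G=0$. Then
$$
\langle w\nabla u\rangle_{p,Q_0}\le Cw_{Q_0}\langle\nabla u\rangle_{2,24Q_0}.
$$
Remark 2.1 gives the first inequality in (1.6). The second follows in the same way from the adjoint matrices. ∎

**Proof of Theorem 1.4.** Assume Condition 2. Let $\delta$ be given by Theorem 1.3 for $B=\widehat A$. By (7.1), there is $L$ such that $\mathbf d_{L\varepsilon}(A^{\varepsilon,z},\widehat A)\le\delta$ for all $\varepsilon$ and $z$. By Lemma 7.1 and Remark 2.1, (1.6) holds uniformly on cubes of side at most $L\varepsilon$. Theorem 1.3, with $h=L\varepsilon$, gives Condition 1.

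For the converse, note that the functional $g\mapsto\int_\Omega|g|^p\omega$ is convex and lower semicontinuous on $L^2(\Omega)$. It is therefore weakly lower semicontinuous, so admissibility with a fixed constant passes to $H$-limits. Letting $\varepsilon\to0$ gives admissibility for $\widehat A$.

Finally, let $\overline A\in\mathcal K(A)$ be the limit of the averages of $A$ over cubes with centers $z_k$ and sides $r_k\to0$. Since $A\in\mathrm{VMO}$, the matrices $A(z_k+r_kx)=A^{1/r_k,z_k}(x)$ converge to $\overline A$ in $L^1_{\mathrm{loc}}$. Hence they $H$-converge to $\overline A$, and $(p,\omega)$ is admissible for $\overline A$. ∎
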